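\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathbb I}
\newcommand{\J}{\mathbb J}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\img}{img}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A refinement of Novikov and $L_2$-Betti numbers in the presence of a
closed one form (the case of arbitrary periods)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a continuous closed one form on a compact ANR we study a configuration of
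real numbers whose cardinality is the Novikov--Betti number. For an angle-valued
map it consists of the logarithms of the moduli of the points of Burghelea's
configuration. We prove that it satisfies Poincar\'e duality on every closed
oriented topological manifold, with no restriction on the periods and no tameness
hypothesis. Over a fixed covering it depends continuously on the form, also when
the cohomology class varies. For simplicial forms the dependence is locally
H\"older with exponent $1/2$, and this exponent is optimal. At a totally
irrational class the configuration is the limit of those of angle-valued maps.
Duality and continuity also hold for the $L_2$-homology of an arbitrary regular
covering, where the configuration becomes a measure whose mass is the
$L_2$-Betti number.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{B2}, which continues \cite{B1} and \cite{BH}, Burghelea attaches to an
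angle-valued map a configuration of points in $\C\setminus0$ refining the
Novikov--Betti number. He also attaches configurations of modules refining the
Novikov homology and the $L_2$-homology of the infinite cyclic cover. He proves
stability within a homotopy class, and Poincar\'e duality on triangulable
manifolds. An angle-valued map is essentially a closed one form with cyclic group
of periods. Here we allow arbitrary periods, we let the cohomology class vary,
and in the $L_2$-theory we allow an arbitrary group of deck transformations.

A point $z=e^{ia+(b-a)}$ of Burghelea's configuration records a pair of levels
$(a,b)$ up to translation by the periods. When the periods are dense, only
$b-a=\log|z|$ is stable under perturbation. Our configurations therefore live on
$\R$. The following was known about them.

\begin{itemize}
\item Burghelea \cite{B3,B4} defined configurations for tame forms with arbitrary
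periods and announced Poincar\'e duality. In \cite{B5} he treats stability in a
fixed cohomology class and obtains a duality between his configuration and a
Borel--Moore variant of it. Whether these two coincide is left open there.
\item Usher \cite{U2} defined min-max numbers, the \emph{gaps}, for an arbitrary
group of periods, and proved a Lipschitz estimate in a fixed class. His duality
theorem assumes the existence of doubly-orthogonal bases. He constructs such
bases when the periods are discrete, and notes that they need not exist
otherwise.
\end{itemize}

The filtration \eqref{eq:F} below is a version of one which appears in
\cite{B3}, and its jumps are given by the same min-max as Usher's gaps. What is
new is duality for dense periods, all the statements in which the class varies,
and the extension to arbitrary coverings.

\medskip
Let $X$ be a compact ANR and $\tilde X\to X$ a principal covering with finitely
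generated group $G$. Let $H\simeq\Z^m$ be the largest free abelian quotient of
$G$, let $G_0=\ker(G\to H)$, and put $\bar X=\tilde X/G_0$. Denote by $\cZ$ the
Banach space of continuous maps $f:\bar X\to\R$ such that
\[
f(hx)=f(x)+\xi_f(h)\qquad(h\in H)
\]
for some homomorphism $\xi_f:H\to\R$, the \emph{class} of $f$. If $X$ is
connected and $H=H_1(X;\Z)/\text{torsion}$, then $\cZ$ modulo constants is the
space of all topological closed one forms on $X$. We treat two cases in parallel.

\begin{itemize}
\item[(N)] $G=H$, $\kappa$ is any field, $K$ is the field of fractions of
$\kappa[H]$, and $V_r=H_r(\bar X;\kappa)\otimes_{\kappa[H]}K$. A
\emph{submodule} is a $K$-subspace, and $\dim$ is the dimension over $K$.
\item[(L)] $G$ is arbitrary and $V_r$ is the reduced $L_2$-homology of
$\tilde X$. A \emph{submodule} is a closed $G$-invariant subspace, and $\dim$ is
the von Neumann dimension.
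\end{itemize}

Put $\beta_r=\dim V_r$. In case (N), with $\xi_f$ injective, this is the
Novikov--Betti number $\beta^N_r(X;\xi_f)$. In case (L) it is the $L_2$-Betti
number. Let $\I_a$ and $\I^b$ be the images in $V_r$ of the homology of $\{f<a\}$
and of $\{f>b\}$ (see Section~\ref{S2} for the coefficients). Write
$\langle\cdots\rangle$ for the submodule generated, and define
\begin{equation}\label{eq:F}
\F^f_r(t):=\langle\,\I_a\cap\I^b\mid b-a>t\,\rangle,\qquad
\F^f_r(t-):=\bigcap_{s<t}\F^f_r(s),\qquad
\hat\delta^f_r(t):=\F^f_r(t-)/\F^f_r(t).
\end{equation}

\begin{theorem}[Topological results]\label{T1}
Let $f\in\cZ$.
\begin{enumerate}
\item There is a unique Borel measure $\delta^f_r$ on $\R$ with
$\delta^f_r((t,\infty))=\dim\F^f_r(t)$, and its total mass is $\beta_r$. In case
(N) it is a configuration of points
$\lambda_1(f)\ge\dots\ge\lambda_{\beta_r}(f)$, and
$\bigoplus_t\hat\delta^f_r(t)\simeq V_r$. In case (L) an invariant inner product
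on $V_r$ turns $\F^f_r$ into a projection-valued measure with trace $\delta^f_r$.
\item In case (N), if $G=\Z$ and $f$ is the lift of an angle-valued map, then
$\delta^f_r$ is the image of the configuration of \cite{B2} under
$z\mapsto\log|z|$.
\item If $G=H$ and $\kappa=\C$, cases (N) and (L) give the same measure.
\end{enumerate}
\end{theorem}

When $X$ is a simplicial complex, we call $f\in\cZ$ \emph{affine} if it is affine
on each simplex. The affine maps form a finite dimensional space, and their
differentials are simplicial $1$-cocycles. We write $\osc=\sup-\inf$.

\begin{theorem}[Stability]\label{T2}\
\begin{enumerate}
\item If $\xi_f=\xi_g$ then $\F^f_r(t)\subseteq\F^g_r(t-\osc(f-g))$ for all $t$.
\item Let $f_j\to f$ in $\cZ$, with no condition on the classes. If $t$ is not an
atom of $\delta^f_r$ then
\[
\dim\big(\F^{f_j}_r(t)+\F^f_r(t)\big)-\dim\big(\F^{f_j}_r(t)\cap\F^f_r(t)\big)\to0 .
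\]
In particular $\delta^{f_j}_r\to\delta^f_r$ weakly. In case (N) each $\lambda_i$
is continuous on $\cZ$, and $\F^{f_j}_r(t)=\F^f_r(t)$ for large $j$.
\item In case (N), let $X$ be a finite simplicial complex. There is a constant
$C$ such that, for every affine $f$, every $g\in\cZ$ and
\[
\epsilon=C\,(\|f\|+\|g\|)^{1/2}\,\|f-g\|^{1/2},
\]
one has $\F^f_r(t)\subseteq\F^g_r(t-\epsilon)$ and
$\F^g_r(t)\subseteq\F^f_r(t-\epsilon)$ for all $t$. In particular
$|\lambda_i(f)-\lambda_i(g)|\le\epsilon$.
\item The exponent $1/2$ of $\|f-g\|$ cannot be increased, even for affine maps
in a bounded set and $X$ a wedge of three circles.
\end{enumerate}
\end{theorem}

Item 1 is elementary. In case (N) it is essentially in \cite{B3} and \cite{U2}.

\begin{theorem}[Poincar\'e duality]\label{T3}
Let $X$ be a closed topological $n$-manifold, $\kappa$-oriented in case (N) and
oriented in case (L). For every $f\in\cZ$ and every Borel set $S\subseteq\R$,
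\[
\delta^f_r(S)=\delta^f_{n-r}(-S).
\]
More precisely, $\F^f_{n-r}(-t)$ is the annihilator of $\F^f_r(t-)$ for the
intersection pairing. Hence this pairing induces a duality between
$\hat\delta^f_r(t)$ and $\hat\delta^f_{n-r}(-t)$.
\end{theorem}

In case (N), a map $f$ descends to the smaller covering $\bar X/\ker\xi_f$, which
is the one customary in Novikov theory. Let $\underline\delta^f_r$ be the
configuration computed on this covering, and $\underline\lambda_i(f)$ its points.
Its cardinality is $\beta^N_r(X;\xi_f)$. Let $s(f)\le\infty$ be the infimum of
the sup-norms of the nonzero elements of $\ker\xi_f\subseteq\Z^m$.

\begin{theorem}[Approximation]\label{T4}
In case (N) the following hold.
\begin{enumerate}
\item If $X$ is a finite simplicial complex, there is a constant $C$ such that
every affine $f$ with $s(f)\ge C$ satisfies $\beta^N_r(X;\xi_f)=\beta_r$ and
$|\underline\lambda_i(f)-\lambda_i(f)|\le C\|f\|/s(f)$.
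\item For any compact ANR, if $f_j\to f$ and $\xi_f$ is injective, then
$\underline\delta^{f_j}_r\to\delta^f_r$.
\end{enumerate}
\end{theorem}

The multiples of lifts of angle-valued maps are dense in $\cZ$. So at injective
classes $\delta^f_r$ is the unique continuous extension of the logarithmic moduli
in \cite{B2}, rescaled with the map.

Two features of the angle-valued theory do not survive. The points of
$\delta^f_r$ need not be differences of critical values
(Proposition~\ref{P:rauzy}). Also, the pointwise formula by which the
configuration is defined in \cite{B3} can give the wrong cardinality and can
violate duality (Proposition~\ref{P:pointwise}). This is why we work with the
filtration \eqref{eq:F}. We do not treat the closed-open bar codes, and we give
no modulus of continuity across classes beyond Theorem~\ref{T2}, item 3.

The proofs rest on one estimate, Proposition~\ref{P:main}. It replaces the
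missing bases by a dimension count in a large cube of $H$. Counting in F\o lner
sets is familiar from $L_2$-theory \cite{CG,DM}. The additional step here is to
truncate the filtrations at chain level, so that each boundary simplex of the
cube contributes an error independent of the size of the cube.

\section{Preparatory material}\label{S2}

\noindent\textbf{The norm.}
Fix a compact set $Y\subseteq\bar X$ whose translates cover $\bar X$, and put
$\|f\|=|\xi_f|+\max_Y|f|$. Other choices give equivalent norms. If $\xi_f=\xi_g$,
then $f-g$ is a function on $X$.

\medskip
\noindent\textbf{Subspaces and submodules.}
In case (N) a \emph{subspace} is a $\kappa$-subspace, and $\dim_0$ is its
dimension over $\kappa$. In case (L) a \emph{subspace} is a closed
$G_0$-invariant subspace, and $\dim_0$ is its von Neumann dimension over $G_0$.
\emph{In case (L) all sums and images are understood to be closed up.}

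The von Neumann dimension is faithful, additive on weakly exact sequences, and
continuous along monotone families in a module of finite dimension
\cite[Theorem 1.12]{Lu}. So in both cases, for subspaces of a space of finite
$\dim_0$,
\[
\dim_0(A+B)+\dim_0(A\cap B)=\dim_0A+\dim_0B .
\]
This implies the modular law: $(A+B)\cap D=(A\cap D)+B$ whenever $B\subseteq D$.
Complements exist, and annihilators, written $A^\perp$, obey the usual rules. The
same holds for submodules and $\dim$.

\medskip
\noindent\textbf{Homology and cohomology.}
For an open set $U\subseteq\bar X$, we write $H_r(U)$ for singular homology and
$H^r_c(U)$ for cohomology with compact supports. The coefficients are $\kappa$ in
case (N), and the local system $\ell^2(G_0)$ in case (L). Both groups are
covariant in $U$.

In case (N) put $V^r=H^r_c(\bar X)\otimes_{\kappa[H]}K$. The formula
$(\alpha,z)=\sum_h\alpha(h^{-1}z)h$ extends to a perfect sesquilinear pairing
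$V^r\times V_r\to K$. In case (L) let $V^r$ be the reduced $L_2$-cohomology,
paired perfectly with $V_r$ by evaluation. In both cases there are natural maps
$H_r(U)\to V_r$ and $H^r_c(U)\to V^r$. In case (L) all of this is defined through
a homotopy equivalence of $X$ with a finite complex.

\medskip
\noindent\textbf{Chains in a cube.}
Let $X$ be a finite simplicial complex with $n_r$ simplices of dimension $r$.
Choose one lift $\sigma$ to $\bar X$ of each simplex, and say that $h\sigma$ has
\emph{position} $h\in H=\Z^m$. Fix an integer $d\ge1$ such that the positions of
a simplex and of any of its faces differ by at most $d$ in the sup-norm. The
letter $C$ denotes positive constants which depend only on these data and on the
norm.

Let $C_r$ and $C^r$ be the modules of chains and cochains. They are $K^{n_r}$ in
case (N) and $\ell^2(G)^{n_r}$ in case (L), and the differentials are $\partial$
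and $\partial^*$. Let $B_r\subseteq Z_r$ and $B^r\subseteq Z^r$ be the submodules
of (co)boundaries and (co)cycles. Then $V_r=Z_r/B_r$, $V^r=Z^r/B^r$, and
\begin{equation}\label{eq:euler}
\dim B_r+\dim B^r=n_r-\beta_r .
\end{equation}
For a finite set $Q\subset H$, let $C_r(Q)\subseteq C_r$ and
$C^r(Q)\subseteq C^r$ be the subspaces of chains and cochains of $\bar X$
supported on the simplices with position in $Q$. They are dual to each other and
have $\dim_0=n_r|Q|$. From now on $R>2d$ is an integer and
\[
Q^-=\{d,\dots,R-1-d\}^m\ \subseteq\ Q=\{0,\dots,R-1\}^m\ \subseteq\
Q^+=\{-d,\dots,R-1+d\}^m .
\]
Note that $|Q^+\setminus Q^-|\le C|Q|/R$. Note also that $\partial$ and
$\partial^*$ carry supports from $Q^-$ into $Q$, and from $Q$ into $Q^+$.

\begin{lemma}\label{L:span}
Every subspace $W$ of $C_r(Q)$ or of $C^r(Q)$ satisfies
$\dim_0W\le|Q|\dim\langle W\rangle$. The same holds with $Q^+$ in place of $Q$.
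\end{lemma}

\begin{proof}
In case (N), let $i=\dim\langle W\rangle$. Some coordinate projection
$K^{n_r}\to K^i$ is injective on $\langle W\rangle$, and it maps $W$ into a
$\kappa$-space of dimension $i|Q|$. In case (L), let $\Pi_W,\Pi_Q,\Pi$ be the
orthogonal projections onto $W$, $C_r(Q)$ and $\langle W\rangle$. Then
$\Pi_W\le\Pi_Q\Pi\Pi_Q$. Since $\Pi$ commutes with $G$, the $G_0$-trace of the
right side is $|Q|\dim\langle W\rangle$.
\end{proof}

\noindent\textbf{Reduction to affine maps.}
We use the theorems of Edwards and Chapman \cite{Ch} in the same way as
\cite{B2}. They say that for a compact ANR $X$, the product $X\times I^\infty$
with the Hilbert cube is homeomorphic to $P\times I^\infty$ for some finite
simplicial complex $P$. Replacing $X$ by $X\times I^k$, $k\le\infty$, and $f$ by
its pull-back changes neither $V_r,V^r$ nor the images in them of the
(co)homology of $\{f<a\}$ and $\{f>b\}$.

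\begin{lemma}\label{L:red}
Let $f_j\to f$ in $\cZ$ and $\epsilon>0$. One can choose $P$ as above and affine
maps $g_j\to g$ on $\bar P$, of the same classes as $f_j$ and $f$, such that on
$\bar P\times I^\infty$ one has $\osc(f-g)<\epsilon$, and
$\osc(f_j-g_j)<\epsilon$ for large $j$.
\end{lemma}

\begin{proof}
Start with any $P$. Let $\ell_\xi$ be the affine map whose value at a vertex of
position $h$ is $\xi(h)$. The function $f-\ell_{\xi_f}$ on $P\times I^\infty$ is
uniformly approximated by affine functions $\varphi$ on triangulations of
$P\times I^k$, which we take to be subdivisions of the product cell structure.
Replace $P$ by such a triangulation, and put $g=\ell_{\xi_f}+\varphi$ and
$g_j=\ell_{\xi_{f_j}}+\varphi$. Then $f_j-g_j\to f-g$ uniformly.
\end{proof}

\noindent\textbf{Pairs of filtrations.}
Let $W$ and $W^*$ be dual spaces with $\dim_0W=N<\infty$. A \emph{filtration} is
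a monotone family of subspaces indexed by $\R$, which changes at finitely many
indices and runs between $0$ and the whole space.

\begin{lemma}\label{L:two}
Let $A_a$ and $A^b$ be an increasing and a decreasing filtration of $W$. Let
$D^a$ and $D_b$ be a decreasing and an increasing filtration of $W^*$. Suppose
that $D^a\perp A_a$ and $D_b\perp A^b$ for all $a,b$. Put
\[
W(t)=\sum_{b-a>t}A_a\cap A^b,\qquad W^*(t)=\sum_{b-a<t}D^a\cap D_b .
\]
Then $N-\dim_0W(t)-\dim_0W^*(t)\ge0$, and the integral of this function over $\R$
equals
\[
\int_\R(N-\dim_0A_a-\dim_0D^a)\,da+\int_\R(N-\dim_0A^b-\dim_0D_b)\,db .
\]
\end{lemma}

\begin{proof}
If $b-a>t>b'-a'$, then $a<a'$ or $b>b'$. In either case $A_a\cap A^b$ annihilates
$D^{a'}\cap D_{b'}$. This proves the inequality.

Let the first filtration jump from $A_{(i-1)}$ to $A_{(i)}$ at $a_i$, and the
second from $A^{(j)}$ to $A^{(j+1)}$ at $b_j$. In $A_{(i)}\cap A^{(j)}$ choose a
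complement $W_{ij}$ of $A_{(i-1)}\cap A^{(j)}+A_{(i)}\cap A^{(j+1)}$. By
induction, $A_{(i)}\cap A^{(j)}$ is the sum of the $W_{i'j'}$ with $i'\le i$ and
$j'\ge j$. The number $m_{ij}=\dim_0W_{ij}$ is the mixed second difference of
$\dim_0(A_{(i)}\cap A^{(j)})$, so $\sum m_{ij}=N$. Hence $\dim_0$ is additive on
every partial sum of the $W_{ij}$.

Let $\mu$ be the measure on $\R^2$ with mass $m_{ij}$ at $(a_i,b_j)$. Away from
finitely many parameters, the dimensions of $A_u$, $A^u$ and $W(t)$ are
$\mu\{a<u\}$, $\mu\{b>u\}$ and $\mu\{b-a>t\}$. In the same way there is a measure
$\nu$ of mass $N$ such that the dimensions of $D^u$, $D_u$ and $W^*(t)$ are
$\nu\{a>u\}$, $\nu\{b<u\}$ and $\nu\{b-a<t\}$. The three integrals in the
statement are therefore $\int(b-a)\,d(\nu-\mu)$, $\int a\,d(\mu-\nu)$ and
$\int b\,d(\nu-\mu)$.
\end{proof}

\section{The filtrations $\F^f_r$ and $\E^f_r$}

The degree $r$ is fixed, and we drop $r$ and $f$ from the notation when possible.

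\subsection{The cohomological filtration}

Put $\J_a=\img(H^r_c(\{f<a\})\to V^r)$ and $\J^b=\img(H^r_c(\{f>b\})\to V^r)$,
and define
\[
\E^f_r(t):=\langle\,\J_a\cap\J^b\mid b-a>t\,\rangle\subseteq V^r .
\]
Both $\F(t)$ and $\E(t)$ decrease with $t$. Moreover $\F(t)=\sum_{s>t}\F(s)$, and
likewise for $\E$.

\begin{obs}\label{O:weak}\
\begin{enumerate}
\item If $\xi_f=\xi_g$ and $\epsilon=\osc(f-g)$, then
$\F^f(t)\subseteq\F^g(t-\epsilon)$ and $\E^f(t)\subseteq\E^g(t-\epsilon)$.
\item $\E(-t)$ annihilates $\F(t)$. In particular
$\dim\F(t)+\dim\E(-t)\le\beta_r$.
\end{enumerate}
\end{obs}

\begin{proof}
Item 1 follows from the inclusions $\{f<a\}\subseteq\{g<a+\max(g-f)\}$ and
$\{f>b\}\subseteq\{g>b+\min(g-f)\}$. For item 2, let $v\in\I_a\cap\I^b$ and
$\alpha\in\J_{a'}\cap\J^{b'}$ with $b-a>t$ and $b'-a'>-t$. Then $b>a'$ or
$b'>a$. So $v$ and $\alpha$ come from disjoint open sets, and $\alpha(v)=0$. The
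same applies to every translate of $v$, since translation does not change $b-a$.
\end{proof}

\subsection{The estimate in a cube}

In this subsection $X$ is a finite simplicial complex and $f$ is affine. Let
$\bar X_a$ be the subcomplex of simplices on which $f\le a$, and $\bar X^b$ the
subcomplex of those on which $f\ge b$. The sets $\{f\le a\}$ and $\{f\ge b\}$
retract onto these subcomplexes by deformations which preserve every simplex. So
a finitely supported cocycle vanishing on $\bar X_a$ has its class in $\J^a$, and
one vanishing on $\bar X^b$ has its class in $\J_b$.

Write $C_r(Q)_a$ and $C_r(Q)^b$ for the chains in $C_r(Q)$ supported on
$\bar X_a$ and on $\bar X^b$. Write $C^r(Q)^{>a}$ and $C^r(Q)_{<b}$ for the
cochains in $C^r(Q)$ vanishing on $\bar X_a$ and on $\bar X^b$. Put
$B_Q=\partial C_{r+1}(Q^-)$ and $B^Q=\partial^*C^{r-1}(Q^-)$, and define
\begin{align*}
Z_Q(t)&:=\sum_{b-a>t}\big(Z_r\cap C_r(Q)_a+B_Q\big)\cap\big(Z_r\cap C_r(Q)^b+B_Q\big),\\
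Z^Q(t)&:=\sum_{b-a>t}\big(Z^r\cap C^r(Q)_{<a}+B^Q\big)\cap\big(Z^r\cap C^r(Q)^{>b}+B^Q\big).
\end{align*}
Since $\langle B_Q\rangle=B_r$ and $\langle B^Q\rangle=B^r$, we can set
\[
\F_Q(t):=\langle Z_Q(t)\rangle/B_r\subseteq\F(t),\qquad
\E_Q(t):=\langle Z^Q(t)\rangle/B^r\subseteq\E(t).
\]
These submodules depend only on the values of $f$ on the simplices with position
in $Q$. If $g$ is another affine map, of any class, then $|f-g|\le CR\|f-g\|$ on
those simplices. Therefore
\begin{equation}\label{eq:move}
\F^f_Q(t)\subseteq\F^g_Q(t-CR\|f-g\|),\qquad
\E^f_Q(t)\subseteq\E^g_Q(t-CR\|f-g\|).
\end{equation}
Define the \emph{defect}
\[
\Delta_R(t):=\beta_r-\dim\F_Q(t)-\dim\E_Q(-t).
\]
By Observation~\ref{O:weak},
\begin{equation}\label{eq:sand}
\dim\F_Q(t)\le\dim\F(t)\le\beta_r-\dim\E_Q(-t)=\dim\F_Q(t)+\Delta_R(t).
\end{equation}

\begin{proposition}\label{P:main}
Let $o$ be the largest oscillation of $f$ on a simplex. For every $M>0$,
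\[
\int_{-M}^M\Delta_R(t)\,dt\ \le\ (M+o)(n_{r-1}+n_{r+1})\frac{|Q^+\setminus Q^-|}{|Q|}
\ \le\ C\,\frac{M+\|f\|}{R}.
\]
\end{proposition}

\begin{proof}
Put $T=(M+o)/2$, $W=C_r(Q)$, $W^*=C^r(Q)$ and $N=n_r|Q|$. Define
\begin{align*}
A_a&=\{w\in C_r(Q)_a+\partial C_{r+1}(Q^-)_{a+T}\mid
\partial w\text{ is supported on }\bar X_{a-T}\},\\
D^a&=\{\alpha\in C^r(Q)^{>a}+\partial^*C^{r-1}(Q^-)^{>a-T}\mid
\partial^*\alpha\text{ vanishes on }\bar X_{a+T}\}.
\end{align*}
Let $A^b$ and $D_b$ be the same spaces formed for $-f$ at the level $-b$. These
four families are filtrations, monotone in the directions required by
Lemma~\ref{L:two}.

\smallskip
\emph{Step 1. The spaces $A_a$ and $D^a$ are almost annihilators of each other.}
Fix $a$ and put $U=C_r(Q)_a$, so that $U^\perp=C^r(Q)^{>a}$. Let $\mathcal P$ be
the set of $(r+1)$-simplices with $\max f\in(a,a+T]$. Let $\mathcal S$ be the set
of $(r-1)$-simplices with $\max f\in(a-T,a]$.

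Let $P'\subseteq W$ consist of the projections to $W$ of the boundaries of chains
supported on $\mathcal P$. Only simplices with position in $Q^+$ contribute. Let
$P\subseteq P'$ be obtained by using only the simplices with position in $Q^-$,
for which no projection is needed. Define $S\subseteq S'\subseteq W^*$ in the
same way from the coboundaries of cochains supported on $\mathcal S$.

The first sum in the definition of $A_a$ is $U+P$. For $w\in U+P$ the chain
$\partial w$ is supported on $\bar X_a$, and it is supported on $\bar X_{a-T}$
exactly when $w\perp S'$. The same reasoning applies to $D^a$. Hence
\[
A_a=(U+P)\cap S'^\perp,\qquad D^a=(U^\perp+S)\cap P'^\perp .
\]
Since $\partial\partial=0$, we have $S\subseteq P^\perp$. The modular law gives
\[
\big((U+P)\cap S^\perp\big)^\perp=(U^\perp\cap P^\perp)+S=(U^\perp+S)\cap P^\perp .
\]
It follows that $A_a\perp D^a$, and that
\[
N-\dim_0A_a-\dim_0D^a\le(\dim_0S'-\dim_0S)+(\dim_0P'-\dim_0P).
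\]
The right side is at most the number of simplices of $\mathcal P\cup\mathcal S$
with position in $Q^+\setminus Q^-$. A given simplex of dimension $r\pm1$ belongs
to $\mathcal P\cup\mathcal S$ for an interval of values of $a$ of length $T$.
Integrate over $a$, do the same for $-f$, and apply Lemma~\ref{L:two}. This gives
\begin{equation}\label{eq:count}
\int_\R\big(N-\dim_0W(t)-\dim_0W^*(t)\big)\,dt\le
2T(n_{r-1}+n_{r+1})\,|Q^+\setminus Q^-| ,
\end{equation}
where the integrand is nonnegative.

\smallskip
\emph{Step 2. If $|t|\le M$, then $W(t)\subseteq Z_Q(t)$ and
$W^*(t)\subseteq Z^Q(-t)$.}
Let $w\in A_a\cap A^b$ with $b-a>t\ge-2T$. Then $\partial w$ is supported on
$\bar X_{a-T}\cap\bar X^{b+T}=\emptyset$, so $w$ is a cycle. By the modular law,
\[
w\in Z_r\cap(C_r(Q)_a+B_Q)=Z_r\cap C_r(Q)_a+B_Q .
\]
Likewise $w\in Z_r\cap C_r(Q)^b+B_Q$. So $w\in Z_Q(t)$.

Let $\alpha\in D^a\cap D_b$ with $b-a<t\le2T-o$. On a simplex not in
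$\bar X_{a+T}$ one has $f>a+T-o>b-T$, so this simplex is in $\bar X^{b-T}$. Since
$\partial^*\alpha$ vanishes on both subcomplexes, $\alpha$ is a cocycle. As
before, it lies in $Z^r\cap C^r(Q)_{<b}+B^Q$ and in $Z^r\cap C^r(Q)^{>a}+B^Q$.
Since $a-b>-t$, we get $\alpha\in Z^Q(-t)$.

\smallskip
\emph{Step 3.} For $|t|\le M$, formula \eqref{eq:euler}, Step 2 and
Lemma~\ref{L:span} give
\[
\Delta_R(t)=n_r-\dim\langle Z_Q(t)\rangle-\dim\langle Z^Q(-t)\rangle
\le\frac{N-\dim_0W(t)-\dim_0W^*(t)}{|Q|}.
\]
The proposition now follows from \eqref{eq:count}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

\noindent\emph{Proof of Theorem \ref{T1}, item 1.}
We first check that the image of $H_r(\bar X)$ generates $V_r$. This is clear in
case (N). In case (L) we may assume that $X$ is a finite complex. Applying
Lemma~\ref{L:span} to $Z_r\cap C_r(Q)$ and to
$\partial C_r(Q)\subseteq C_{r-1}(Q^+)$ gives
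\[
\dim\langle Z_r\cap C_r(Q)\rangle\ge n_r-\frac{\dim_0\partial C_r(Q)}{|Q|}
\ge n_r-\frac{|Q^+|}{|Q|}\dim B_{r-1}.
\]
The right side tends to $\dim Z_r$ as $R\to\infty$, which proves the assertion.
In the same way the image of $H^r_c(\bar X)$ generates $V^r$.

Each class in $H_r(\bar X)$ or $H^r_c(\bar X)$ is carried by a compact set, on
which $f$ is bounded. Hence $\dim\F(t)$ and $\dim\E(t)$ tend to $\beta_r$ as
$t\to-\infty$. By Observation~\ref{O:weak}, $\dim\F(t)\to0$ as $t\to+\infty$. The
family $\F(t)$ is decreasing and right continuous, so $\dim\F(t)$ is the tail of
a measure of mass $\beta_r$. In case (N) this tail is integer valued. In case (L)
the orthogonal projections onto the $\F(t)$ form a spectral family. \qed

\medskip
Item 1 of Theorem~\ref{T2} is contained in Observation~\ref{O:weak}. The next
proposition gives both continuity and duality.

\begin{proposition}\label{P:sand}
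Let $X$ be a compact ANR, let $f_j\to f$ in $\cZ$, let $\eta>0$, and suppose that
$t$ is not an atom of $\delta^f_r$. There are submodules $F'\subseteq V_r$ and
$E'\subseteq V^r$ with
\[
\dim F'>\dim\F^f(t)-\eta,\qquad \dim E'>\beta_r-\dim\F^f(t)-\eta,
\]
such that $F'\subseteq\F^f(t)\cap\F^{f_j}(t)$ and
$E'\subseteq\E^f(-t)\cap\E^{f_j}(-t)$ for all large $j$.
\end{proposition}

\begin{proof}
Choose $\epsilon>0$ with $\delta^f_r([t-4\epsilon,t+4\epsilon])<\eta/2$, and take
$g,g_j$ as in Lemma~\ref{L:red}. Apply Proposition~\ref{P:main} to $g$. For $R$
large there are $u\in(t+2\epsilon,t+3\epsilon)$ and
$u'\in(t-3\epsilon,t-2\epsilon)$ at which $\Delta_R<\eta/2$. Put $F'=\F^g_Q(u)$
and $E'=\E^g_Q(-u')$. By \eqref{eq:sand} and Observation~\ref{O:weak},
\begin{align*}
\dim F'&>\dim\F^g(u)-\eta/2\ \ge\ \dim\F^f(t+4\epsilon)-\eta/2,\\
\dim E'&>\beta_r-\dim\F^g(u')-\eta/2\ \ge\ \beta_r-\dim\F^f(t-4\epsilon)-\eta/2 .
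\end{align*}
This gives the two inequalities. Now $R$ is fixed and $g_j\to g$. So for large
$j$, \eqref{eq:move} gives
\[
F'\subseteq\F^{g_j}(u-\epsilon)\subseteq\F^{f_j}(u-2\epsilon)\subseteq\F^{f_j}(t).
\]
Similarly $E'\subseteq\E^{f_j}(-u'-2\epsilon)\subseteq\E^{f_j}(-t)$. The
inclusions for $f$ follow directly from Observation~\ref{O:weak}.
\end{proof}

\begin{corollary}\label{C:dual}
For every compact ANR, every $f\in\cZ$ and every $t$, one has
$\E^f_r(-t)=\F^f_r(t-)^\perp$.
\end{corollary}

\begin{proof}
If $s$ is not an atom, Proposition~\ref{P:sand} with $f_j=f$ gives
$\dim\E(-s)\ge\beta_r-\dim\F(s)$. Hence $\E(-s)=\F(s)^\perp$ by
Observation~\ref{O:weak}. Now let $s$ increase to $t$ through non-atoms.
\end{proof}

\noindent\emph{Proof of Theorem \ref{T2}, item 2.}
For large $j$, the intersection $\F^{f_j}(t)\cap\F^f(t)$ contains $F'$, and the
sum $\F^{f_j}(t)+\F^f(t)$ is annihilated by $E'$. So their dimensions differ by
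less than $2\eta$. The other statements follow, because the total mass is
constant and the dimensions are integers in case (N). \qed

\medskip
\noindent\emph{Proof of Theorem \ref{T2}, item 3.}
Fix finite cycles spanning $V_r$ and finitely supported cocycles spanning $V^r$.
On a neighborhood of their supports, $|f|\le C\|f\|$. Together with
Observation~\ref{O:weak}, this gives a constant $C_1\ge1$ such that
\begin{equation}\label{eq:supp}
\supp\delta^f_r\subseteq[-C_1\|f\|,\,C_1\|f\|]\qquad\text{for all }f\in\cZ .
\end{equation}

Let $g'$ be the affine map which agrees with $g$ at the vertices. Then $f-g'$ is
the affine interpolation of $f-g$. So $\|f-g'\|$ and $\osc(g-g')$ are at most
$C\|f-g\|$, and $\|g'\|\le C\|g\|$. By item 1 we may therefore assume that $g$ is
affine. By symmetry it then suffices to prove the first inclusion.

Put $M=C_1(\|f\|+\|g\|)$ and $\eta=\|f-g\|$, and assume $\eta>0$. The defect
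$\Delta_R$ of $f$ is a nonnegative integer. By Proposition~\ref{P:main}, it
vanishes on $[-M,M]$ outside a set of measure less than $\epsilon_1:=CM/R$. Put
$\epsilon=\epsilon_1+CR\eta$, where the second constant is that of
\eqref{eq:move}.

If $t>M$ or $t-\epsilon<-M$, then $\F^f(t)\subseteq\F^g(t-\epsilon)$ by
\eqref{eq:supp}. Otherwise $[t-\epsilon_1,t]$ lies in $[-M,M]$, so it contains a
point $u$ with $\Delta_R(u)=0$. By \eqref{eq:sand} and \eqref{eq:move},
\[
\F^f(t)\subseteq\F^f(u)=\F^f_Q(u)\subseteq\F^g(u-CR\eta)\subseteq\F^g(t-\epsilon).
\]
Take $R=2d+\lceil(M/\eta)^{1/2}\rceil$. Since $\eta\le M$, this gives
$\epsilon\le C(M\eta)^{1/2}$. \qed

\medskip
Item 4 of Theorem~\ref{T2} is proved in Section~\ref{S:ex}.

\medskip
\noindent\emph{Proof of Theorem \ref{T1}, items 2 and 3.}
Suppose first that the angle-valued map is affine. By \cite[Section 3]{B2}, the
module $H_r(\bar X)/\text{torsion}$ has a $\kappa[\Z]$-basis $e_k$, indexed by
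the points $\langle a_k,b_k\rangle$ of the configuration, with the following
property. The classes carried by both $\{f\le a\}$ and $\{f\ge b\}$ are spanned
over $\kappa$ by the translates of the $e_k$ whose levels satisfy
$a_k+2\pi l\le a$ and $b_k+2\pi l\ge b$. Hence $\F(t)$ has as basis the $e_k$
with $b_k-a_k>t$. This is item 2 for affine maps. Both configurations are
unchanged by products with cubes, and both are stable in a fixed class
\cite[Theorem 1.2]{B2}. So the general case follows from Lemma~\ref{L:red}.

For item 3, a matrix over $\C[H]$ has the same rank over $K$ as in the sense of
von Neumann \cite[Lemma 1.34]{Lu}. So $\beta_r$ is the same in both cases.
Moreover, the map from $H_r(\bar X;\C)$ to $L_2$-homology kills torsion, and $k$
independent classes generate a Hilbert submodule of dimension $k$. Thus
$\dim\F(t)$ in case (L) is at least its value in case (N). The same holds for
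$\dim\E(-t)$. By Corollary~\ref{C:dual}, these two dimensions add up to $\beta_r$
for almost every $t$ in both cases. So the two measures agree. \qed

\section{Proof of Theorem \ref{T3}}

A closed topological manifold is a compact ANR. For every open set
$U\subseteq\bar X$, cap product with the fundamental class is an isomorphism
$H^r_c(U)\to H_{n-r}(U)$. This holds for topological manifolds and arbitrary
local coefficients, and it is natural for inclusions of open sets \cite{Sp}.

Cap product also gives an isomorphism of modules $PD:V^r\to V_{n-r}$ compatible
with these maps. In case (N) this follows by tensoring with $K$. In case (L) it
follows because cap product is a $\Z[G]$-chain homotopy equivalence, and the
complexes involved are equivalent to finite free ones. The intersection pairing
is the pairing of $V^r$ with $V_r$, transported by $PD$.

Take $U=\{f<a\}$ and $U=\{f>b\}$. We see that $PD$ carries $\J_a$ and $\J^b$ in
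degree $r$ onto $\I_a$ and $\I^b$ in degree $n-r$. Hence
$PD(\E^f_r(t))=\F^f_{n-r}(t)$. By Corollary~\ref{C:dual},
\[
\F^f_{n-r}(-t)=\F^f_r(t-)^\perp\qquad\text{for all }t .
\]
Intersecting these identities over all parameters greater than $t$ gives
$\F^f_{n-r}((-t)-)=\F^f_r(t)^\perp$. So $\hat\delta^f_r(t)$ and
$\hat\delta^f_{n-r}(-t)$ are dual. Taking dimensions,
\[
\delta^f_{n-r}((-t,\infty))=\beta_r-\delta^f_r([t,\infty))=\delta^f_r((-\infty,t)).
\]
This proves the theorem. \qed

\section{Proof of Theorem \ref{T4}}

\emph{Item 1.} We may assume that $s=s(f)$ is finite and large, and that
$n_r\ge1$. We underline the objects formed on $\bar X/\ker\xi_f$. Summation over
the fibres maps the finitely supported chains and cochains of $\bar X$ to those
of this quotient. It commutes with $\partial$ and $\partial^*$, and it respects
the conditions on supports defined by $f$.

On coefficients this map is the projection $\kappa[H]\to\kappa[H/\ker\xi_f]$. The
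projection does not kill a nonzero element whose support has diameter less than
$s$. Apply this to fixed nonzero minors of maximal size of $\partial_r$ and
$\partial_{r+1}$. For large $s$ the ranks of these two maps are preserved, so
$\beta^N_r(X;\xi_f)=\beta_r$.

Put $R=\lfloor s/n_r\rfloor$. Choose a $K$-basis $w_1,\dots,w_p$ of
$\langle Z_Q(t)\rangle$ among the elements of the intersections which define
$Z_Q(t)$. Some $p\times p$ minor of their coordinates is nonzero, and its support
has diameter at most $p(R-1)<s$. So the images of the $w_i$ are independent. Each
image is homologous to a cycle in $\{f\le a\}$ and to a cycle in $\{f\ge b\}$,
for some $a,b$ with $b-a>t$. Therefore
\[
\dim\underline\F(t)\ge p-\dim B_r=\dim\F_Q(t).
\]
In the same way $\dim\underline\E(-t)\ge\dim\E_Q(-t)$. If $\Delta_R(t)=0$, then
Observation~\ref{O:weak} on the two coverings forces
$\dim\underline\F(t)=\dim\F_Q(t)=\dim\F(t)$.

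Let $M=C_1\|f\|$, as in \eqref{eq:supp}. By Proposition~\ref{P:main}, the set of
$t\in[-2M,2M]$ with $\Delta_R(t)\ne0$ has measure at most $C\|f\|/s$. For large
$s$ this is less than $M$. So $\underline\F(t)$ vanishes at some $t\in(M,2M]$,
and is the whole space at some $t\in[-2M,-M)$. Hence all the
$\underline\lambda_i(f)$ lie in $[-2M,2M]$. The dimensions of $\underline\F(t)$
and $\F(t)$ differ at every $t$ strictly between $\underline\lambda_i(f)$ and
$\lambda_i(f)$. The estimate follows.

\emph{Item 2.} Since $\xi_f$ is injective, $s(f_j)\to\infty$. Take $g_j$ as in
Lemma~\ref{L:red}. Apply item 1 to $g_j$, and apply Theorem~\ref{T2}, item 1, on
both coverings. For large $j$ this gives
\[
|\underline\lambda_i(f_j)-\lambda_i(f_j)|\le2\epsilon+C\|g_j\|/s(f_j).
\]
Here $C$ depends on $\epsilon$ but not on $j$. Since $\epsilon$ is arbitrary and
$\lambda_i(f_j)\to\lambda_i(f)$, the result follows. \qed

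\section{Three examples}\label{S:ex}

We work in case (N). In the first two examples $X$ is a wedge of three circles,
$H=\Z^3$ has basis $x,y,z$, and $r=1$. Then $\bar X$ is the graph of the cubic
lattice in $\R^3$, and $\beta_1=2$. For $\xi\in\R^3$, let $f_\xi$ be the
restriction to $\bar X$ of the linear form $\xi$. Since there are no
$2$-simplices, $-\lambda_1(f_\xi)$ is the infimum of the oscillation of $f_\xi$
over the embedded circuits of $\bar X$.

\begin{proposition}\label{P:sharp}
For $0<\epsilon<1$ and $\xi=(\epsilon,1,1)$ one has
$\lambda_1(f_\xi)=-1-\dist(1,\epsilon\Z)$.
\end{proposition}

\begin{proof}
Write $\theta=\dist(1,\epsilon\Z)=|1-k\epsilon|\le\epsilon/2$, with $k\ge1$. The
closed path $yz^{-1}x^ky^{-1}zx^{-k}$ is a nonzero cycle. It passes through the
levels $0,1,0,k\epsilon,k\epsilon-1,k\epsilon,0$, so its oscillation is
$1+\theta$.

Suppose that an embedded circuit has oscillation $w<1+\theta$, and normalize its
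range to be $[0,w]$. It must contain a $y$-edge or a $z$-edge. The endpoints of
such edges have levels in $[0,w-1]\cup[1,w]$. A maximal run of $j\ge1$
consecutive $x$-edges joins two such endpoints. So either
$j\epsilon\le w-1<\theta$ or $|j\epsilon-1|\le w-1<\theta$, and both are
impossible. Thus the circuit has only $y$-edges and $z$-edges. Since $w<2$, it
goes alternately up and down. Since it does not backtrack, it spells a nonzero
power of $yz^{-1}$. Such a path is not closed, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{T2}, item 4.}
Take $\epsilon=1/k$ and $\epsilon'=2/(2k+1)$, with $k\ge2$. Then
$\epsilon-\epsilon'=1/(k(2k+1))$. The corresponding values of $\lambda_1$ differ
by $1/(2k+1)$, which is at least $((\epsilon-\epsilon')/3)^{1/2}$. \qed

\medskip
By continuity, the exponent cannot be increased by restricting to injective
classes either.

The next example uses a point of the Rauzy gasket. The contraction in its proof
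is the Rauzy induction for Dynnikov's systems of isometries; see \cite{AHS}.

\begin{proposition}\label{P:rauzy}
Let $\tau>0$ satisfy $\tau+\tau^2+\tau^3=1$, and let
$\xi=(\tau^2+\tau^3,\ \tau+\tau^3,\ \tau+\tau^2)$. Then $\xi$ is injective and
$\lambda_1(f_\xi)=-1$. This number is not a difference of critical values of
$f_\xi$.
\end{proposition}

\begin{proof}
The number $\tau$ is a cubic irrational, so $\xi$ is injective. The critical
values are levels of vertices, so they lie in $\xi(\Z^3)$. Since $\xi(1,1,1)=2$,
we have $\pm1\notin\xi(\Z^3)$.

Let $w>1$, and take the part of $\bar X$ in a cube with $R^3$ vertices. Count the
edges minus the vertices contained in $\{u\le f_\xi\le u+w\}$. The integral of
this count over $u$ is $(3w-2)R^2(R-1)-wR^3$, which is positive for large $R$. So
some such slab contains a circuit, and $\lambda_1\ge-1$.

For $a,b,c>0$, let $\Gamma(a,b,c)$ be the graph with vertex set $[0,a+b+c)$ and
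three types of edges:
\[
u\sim u+b+c\quad(0\le u<a),\qquad u\sim u+a+c\quad(0\le u<b),\qquad
u\sim u+a+b\quad(0\le u<c).
\]
A circuit of oscillation less than $1$ would embed, by $f_\xi-\min f_\xi$, in
$\Gamma(\tau,\tau^2,\tau^3)$.

If $a>b+c$, contract to their lower ends the edges of the first type whose upper
end is at least $a$. These edges are pairwise disjoint, and the result is
$\Gamma(a-b-c,b,c)$. The surviving edges keep their lower ends, and a nonzero
finite cycle remains nonzero. This operation takes
$(\tau^k,\tau^{k+1},\tau^{k+2})$ to a permutation of
$(\tau^{k+1},\tau^{k+2},\tau^{k+3})$. So it can be repeated indefinitely, and the
vertex set shrinks to $\{0\}$. A finite cycle would eventually be supported on
the three edges with lower end $0$. Their upper ends are distinct, so they form a
tree. This contradiction shows that $\lambda_1\le-1$.
\end{proof}

Finally we examine the pointwise formula of \cite{B3}. Let $L_a$ and $L^b$ be the
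images in $H_r(\bar X)$ of the homology of $\{f\le a\}$ and $\{f\ge b\}$. Put
$L_{<a}=\bigcup_{a'<a}L_{a'}$ and $L^{>b}=\bigcup_{b'>b}L^{b'}$. The
configuration of \cite{B3} counts, modulo periods, the dimensions of the spaces
\begin{equation}\label{eq:pt}
\frac{L_a\cap L^b}{L_{<a}\cap L^b+L_a\cap L^{>b}} .
\end{equation}

\begin{proposition}\label{P:pointwise}
There is a closed oriented triangulated $7$-manifold with $H=\Z^2$ and
$\beta_2=\beta_5=1$ which has the following property. For every affine $f$ with
$\xi_f$ injective, the spaces \eqref{eq:pt} all vanish for $r=2$, and do not all
vanish for $r=5$.
\end{proposition}

\begin{proof}
Let $x,y$ be the two circles and $e_1,e_2$ the two spheres of
$S^1\vee S^1\vee S^2\vee S^2$. Attach a $3$-cell along $(y-1)e_1-(x-1)e_2$, and
let $P$ be a finite $3$-dimensional simplicial complex homotopy equivalent to the
result. Put $\Lambda=\kappa[\Z^2]$. Then $H_2(\bar P)$ is isomorphic to the ideal
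$(x-1,y-1)$, and $H^2_c(\bar P)\simeq\Lambda$. Let $X$ be the boundary of a
regular neighborhood of $P$ in $\R^8$. By general position the map $X\to P$ is
$4$-connected. Hence $H_2(\bar X)\simeq(x-1,y-1)$ and
$H_5(\bar X)\simeq H^2_c(\bar X)\simeq\Lambda$.

Write $\xi=\xi_f$. For $v\ne0$ in either module, put
$\rho(v)=\inf\{a\mid v\in L_a\}$ and $\rho'(v)=\sup\{b\mid v\in L^b\}$. These are
finite, because some compactly supported cocycle is nonzero on $v$. If
$q\in\Lambda$ is supported where $\xi<0$, then $\rho(qv)<\rho(v)$, and so
$\rho((1-q)v)=\rho(v)$. It follows that $\rho(pv)=\rho(v)+\max\xi(\supp p)$ for
all nonzero $p\in\Lambda$. Regard the module as an ideal of $\Lambda$, and apply
this identity to $vv'=v'v$. Arguing in the same way for $\rho'$, we find
constants $c,c'$ with
\[
\rho(v)=c+\max\xi(\supp v),\qquad \rho'(v)=c'+\min\xi(\supp v).
\]

Let $r=2$ and $0\ne v\in L_a\cap L^b$. If $\rho(v)<a$, then $v$ lies in the
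denominator of \eqref{eq:pt}. Otherwise, let $\gamma h$ be the highest term of
$v$, with $\gamma\in\kappa$ and $h\in H$. The ideal contains no monomial, and
$\xi(H)$ is dense. So there is $h'$ with $\min\xi(\supp v)<\xi(h')<\xi(h)$. Put
$u=\gamma(h-h')$, which lies in the ideal. Then $u\in L^{>b}$ and
$v-u\in L_{<a}$. Consequently $u\in L_a$ and $v-u\in L^b$, so again $v$ lies in
the denominator.

Let $r=5$. The formulas for $\rho$ and $\rho'$ show that the denominator vanishes
at $(a,b)=(c,c')$. It remains to see that the generator $1$ lies in
$L_c\cap L^{c'}$. Represent it by a finite simplicial cycle $z_0$. By
\cite[Theorem 1.4]{U1}, every nonzero homology class of a filtered finite free
complex over the Novikov field has a representative of minimal level. So there is
a chain $\zeta$, possibly infinite in the direction $f\to-\infty$, such that
$z_0+\partial\zeta$ is supported on $\bar X_c$. Discarding the simplices of
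$\zeta$ which lie in $\bar X_c$ makes $\zeta$ finite and preserves this property.
Hence $1\in L_c$, and in the same way $1\in L^{c'}$.
\end{proof}

Generic affine maps are tame in the sense of \cite{B4}. So for dense periods the
cardinality and duality statements of \cite{B3} fail for the formula
\eqref{eq:pt}. By Theorems~\ref{T1} and \ref{T3}, both hold for the filtration
\eqref{eq:F}.

\end{document}
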